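\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\let\e=\varepsilon
\let\pa=\partial
\let\na=\nabla
\let\vr=\varrho
\newcommand{\dv}{\operatorname{div}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\LL}{\mathbb L}
\newcommand{\sM}{\mathsf M}
\newcommand{\cs}{\mathsf c}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bs}{\mathbf s}

\begin{document}
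\title[Zero-viscosity limit for non-compatible data]{Zero-viscosity limit of the compressible Navier-Stokes equations for non-compatible data analytic near the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify the Prandtl expansion for the isentropic compressible Navier-Stokes equations with the no-slip condition, in any dimension, in a half-space or in any domain with compact analytic boundary. The data are analytic only near the boundary. The sole compatibility condition is that the initial velocity be tangent to the boundary, so impulsively started flows are included. For viscosity $\e^2$ the error is $O(\e)$ in $L^2\cap L^\infty$, uniformly down to the initial time, and this rate is optimal.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem and related results}
Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a half-space, or a bounded or exterior domain with compact real-analytic boundary. We write $\Gamma=\pa\Omega$, and $n$ for the inner unit normal. Points near $\Gamma$ are written $X=x+Yn(x)$, with $x\in\Gamma$ and $Y=\operatorname{dist}(X,\Gamma)$. We study the limit $\e\to0$ in
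\begin{equation}\label{NS}
\left\{\begin{aligned}
&\pa_t\rho^\e+\dv(\rho^\e u^\e)=0,\\
&\rho^\e(\pa_tu^\e+u^\e\cdot\na u^\e)+\na P(\rho^\e)=\e^2\LL u^\e,\qquad \LL=\mu\Delta+\mu'\na\dv,\\
&u^\e|_\Gamma=0,\qquad(\rho^\e,u^\e)|_{t=0}=(\rho_0,u_0).
\end{aligned}\right.
\end{equation}
Here $\mu>0$, $\mu+\mu'>0$, and $P$ is analytic on $(0,\infty)$ with sound speed $\cs=\sqrt{P'}>0$.

Let $(\rho^e,u^e)$ solve the Euler equations, that is, \eqref{NS} with $\e=0$ and the boundary condition $u^e\cdot n=0$. A bar denotes the trace on $\Gamma$. Prandtl's ansatz adds to $u^e$ a tangential field $u^p(t,x,Y/\e)$, where $u^P=\overline{u^e}+u^p(t,x,\mathsf z)$ solves
\begin{equation}\label{Pr}
\left\{\begin{aligned}
&\overline{\rho^e}\big(\pa_tu^P+\na^\Gamma_{u^P}u^P+v^P\pa_{\mathsf z}u^P\big)+\na_\Gamma P(\overline{\rho^e})=\mu\pa_{\mathsf z}^2u^P,\\
&\pa_t\overline{\rho^e}+\dv_\Gamma(\overline{\rho^e}u^P)+\overline{\rho^e}\pa_{\mathsf z}v^P=0,\\
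&(u^P,v^P)|_{\mathsf z=0}=0,\qquad u^P|_{\mathsf z=\infty}=\overline{u^e},\qquad u^P|_{t=0}=\overline{u_0},
\end{aligned}\right.
\end{equation}
and $\na^\Gamma$ is the covariant derivative on $\Gamma$.

For incompressible fluids the ansatz was justified for analytic data by Sammartino and Caflisch \cite{SC}, and it can fail in Sobolev spaces \cite{Gre}. In the half-plane, analyticity is needed only near the wall \cite{Mae,KVW,KNVW}. Bounded planar domains are treated in \cite{WW,BNNT}. Argenziano, Cannone and Sammartino \cite{ACS} allowed an initial slip, for data analytic in the whole half-space.

For compressible fluids there are results on the linearized problem \cite{XY}, Navier conditions \cite{Pad,WXY}, Kato's criterion \cite{Sue}, steady flows \cite{GW}, and the boundary layer equations themselves, see \cite{WZ}. The closest work is that of Wang, Wang and Zhang \cite{WWZ}. To our knowledge it is the only one on the expansion for the nonlinear unsteady no-slip problem without symmetry. Its theorem gives the rate $O(\e)$ in the half-plane, for data that are analytic everywhere, vanish at the wall, and satisfy the compatibility conditions of \eqref{NS} up to order $20$.

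We remove these restrictions. Our assumptions are as follows, for some constant $\rho_\infty>0$.
\begin{itemize}
\item[(H1)] $\inf\rho_0>0$ and $(\rho_0-\rho_\infty,u_0)\in H^s(\Omega)$ for an integer $s>d/2+2$.
\item[(H2)] $u_0\cdot n=0$ on $\Gamma$.
\item[(H3)] For small $Y>0$, in a finite analytic atlas of $\Gamma$, and for some $\omega\in L^2\cap L^\infty(\Gamma)$,
\[
|(Y\pa_Y)^k\pa_x^\alpha\pa_Y^j(\rho_0-\rho_\infty,u_0)|\le\omega(x)C^{k+|\alpha|}k!\,\alpha!\qquad\text{for all }k,\alpha\text{ and }j\le4.
\]
\end{itemize}
If $\Gamma$ is compact, we take $\omega$ constant, and (H3) holds for all data that are analytic near $\Gamma$. Fix a smooth $\chi_0(Y)$ with small support, equal to $1$ near $0$, and define the error
\[
\mathsf D^\e=\big(\rho^\e-\rho^e,\ u^\e-u^e-\chi_0(Y)u^p(t,x,Y/\e)\big).
\]

\begin{theorem}\label{main}
Assume {\rm(H1)--(H3)}, and fix $d<q<\infty$ and $1<p<\frac{2q}{2q-1}$. There are $T,\e_0,C>0$ with the following properties. On $[0,T]$ the Euler equations have a unique Lipschitz solution, and \eqref{Pr} has a solution with $|u^p|\le Ce^{-\mathsf z/(C\sqrt t)}$. For $0<\e\le\e_0$, the system \eqref{NS} has a unique solution with $\inf\rho^\e>0$ and
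\begin{equation}\label{class}
\rho^\e-\rho_\infty\in C([0,T];W^{1,q}),\qquad u^\e\in L^\infty_{t,X}\cap W^{1,p}(0,T;L^q)\cap L^p(0,T;W^{2,q}).
\end{equation}
This solution satisfies
\begin{equation}\label{rate}
\sup_{0<t\le T}\|\mathsf D^\e(t)\|_{L^2\cap L^\infty(\Omega)}\le C\e .
\end{equation}
If $\dv_\Gamma(\sqrt{\rho_0}\,u_0)\not\equiv0$, then $\sup_t\|\mathsf D^\e\|_{L^2}$ and $\sup_t\|\mathsf D^\e\|_{L^\infty}$ are both at least $\e/C$.
\end{theorem}

\begin{remark}
The data of \cite{WWZ}, with decay understood for $\rho_0-\rho_\infty$, satisfy {\rm(H1)--(H3)} by the Cauchy and Sobolev inequalities. So \eqref{rate} contains the error estimate stated there. Condition {\rm(H2)} is necessary for the Euler solution to be continuous. We do not know whether the analyticity in $Y\pa_Y$ can be dropped from {\rm(H3)}.
\end{remark}

\begin{remark}
We do not assert that the solutions are analytic in $Y$. Under finitely many compatibility conditions, the inviscid solution is in general singular along an acoustic front issued from $\{t=0\}\times\Gamma$. This already happens for $\pa_t\rho+\pa_Yv=\pa_tv+\pa_Y\rho=0$, $v|_{Y=0}=0$, with data $(0,Y^{2k}e^{-Y})$. For this reason we use neither the spaces nor the results of \cite{WWZ}.
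\end{remark}

\subsection{Sketch of the proof}\

\underline{$\bullet$ The front.} We choose a normal coordinate $y$ in which the front is $\{y=t\}$. Analyticity is measured only along $\pa_x$ and $Z=t\pa_t+y\pa_y$, which are tangent to the wall and to the front. For a wave of speed $j\in\{0,\pm1\}$,
\begin{equation}\label{trick}
(y-jt)\pa_y=Z-t(\pa_t+j\pa_y).
\end{equation}
The true speeds differ from $j$ by bounded multiples of $y-jt$. Hence the system is a one-dimensional system with constant coefficients, up to terms that lose one analytic derivative. Such vector fields come from the theory of conormal waves, see for instance \cite{RR}. Piecewise analytic solutions of conservation laws were constructed in \cite{Har}.

\underline{$\bullet$ The normal velocity times the shear.} As in \cite{WWZ}, the continuity equation turns this term into a time derivative. We remove it with a good unknown in the sense of Alinhac \cite{Ali}. The initial slip is lifted by an error function, as in \cite{ACS}. The residual then has size $\e^{3/2}t^{-1/4}$ in $L^2_y$, and our norms are adapted to this rate.

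\underline{$\bullet$ Exponential accuracy.} Near the wall we perform about $\e^{-2}$ Picard iterations and give up two derivatives each time, in the manner of averaging theory \cite{Nei}. The final residual is $e^{-c/\e^2}$. A cutoff $\chi(y/L)$ would destroy analyticity, so we treat $L$ as a variable and add $L\pa_L$ to $Z$. We then show that the result depends on $L$ only by exponentially small terms.

\underline{$\bullet$ The exact solution.} Crude estimates, which grow like $e^{Ct/\e^2}$, now suffice. We compare the exact solution with the approximation near the wall, and with a Sobolev solution of the Cauchy problem away from it.

\subsection{Organization and notations}
Section 2 contains the norms and the linear estimate. Section 3 gives the approximate solution and the error system, which is solved to exponential accuracy in Section 4. Theorem \ref{main} is proved in Section 5. The Euler and Prandtl profiles are built in the appendix.

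The constants $C,c>0$ do not depend on $\e$, and $t,\e\le1$ throughout. We put
\[
\ell=\e\sqrt t,\qquad z=y/\e,\qquad\zeta=y/\ell,\qquad\cH F(y)=\frac1y\int_0^yF(y')\,dy'.
\]

\section{Analytic norms and linear estimates}

\subsection{Analytic norms}
All our constructions are intrinsic on $\Gamma$. Estimates are made in a chart, \emph{at a fixed point $x$}, with constants independent of $x$. Let $\cZ=(Z,\pa_{x_1},\dots,\pa_{x_{d-1}})$. For $w\ge0$ we write
\[
F=\cO(w)\quad\text{if}\quad|\cZ^IF|\le C^{|I|+1}I!\,w\quad\text{for all }I\in\mathbb N^d .
\]
By Cauchy's inequalities, this holds if $F(e^at,x+\xi,e^ay)$ is holomorphic and bounded by $Cw(t,y)$ for $(a,\xi)$ in a fixed polydisc. These bounds multiply and are preserved by $\cZ$. The class $\cO(1)$ is stable under $\cH$ and under composition with analytic functions.

Let $E$ be a lattice norm in $(t,y)$, let $r>0$, and let $0\le\Lambda(t,y)\le3$. We define
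\begin{equation}\label{norm}
|F|_{E,N}=\sum_{|I|\le N}\frac{r^{|I|}}{I!}\big\|e^{-|I|\Lambda}\cZ^IF\big\|_E,\qquad|F|_E=|F|_{E,\infty}.
\end{equation}
The subscript $\infty$ in the place of $E$ stands for $L^\infty$.

\begin{lemma}\label{rules}
We have $|FG|_{E,N}\le|F|_{\infty,N}|G|_{E,N}$ and
\[
|\cZ F|_{E,N-1}\le\frac Cr\sum_{|I|\le N}|I|\frac{r^{|I|}}{I!}\|e^{-|I|\Lambda}\cZ^IF\|_E .
\]
If an operator $D$ commutes with $\pa_x$ and $ZD=D(Z+a)$, then
\[
|DF|_{E,N}\le e^{|a|r}\sum_{|I|\le N}\frac{r^{|I|}}{I!}\|e^{-|I|\Lambda}D\cZ^IF\|_E .
\]
\end{lemma}
\begin{proof}
Use, in turn, Leibniz' rule, a shift of the index, and the binomial formula.
\end{proof}

The last statement applies to $\pa_t$, $\pa_y$, $\cH$ and to multiplication by homogeneous functions of $(t,y)$. It will be used without comment.

\subsection{The model problem}
For $W=(W_\vr,W_m,W_b)\in\mathbb R\times\mathbb R\times\mathbb R^{d-1}$ let
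\[
\cL=\pa_t+A_0\pa_y-\e^2B_0\pa_y^2,\qquad A_0=\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix},\qquad B_0=\operatorname{diag}(0,\beta_1^0,\beta_2^0),
\]
where $\beta^0_1(x),\beta_2^0(x)$ lie in a compact subset of $(0,\infty)$. By $\cL^{-1}F$ we mean the solution on $y>0$ with zero initial data and $W_m=W_b=0$ at $y=0$. Set
\[
\|F\|_\sM=\sup_{0<\tau\le T}\Big(\frac1\tau\int_0^\tau\big(t^{1/4}\|F(t)\|_{L^2_y}\big)^6dt\Big)^{1/6}.
\]
H\"older's inequality gives
\begin{equation}\label{holder}
\|F\|_{L^2_{t,y}}+\sup_{t\le T}\int_0^t(t-s)^{-3/4}\|F(s)\|_{L^2_y}ds\le C\|F\|_\sM .
\end{equation}

\begin{lemma}\label{model}
There is $c_1>0$ with the following property. Let $0\le\sigma\le\e^{-2}$, $0\le\sigma'\le c_1\sigma$ and $\varsigma=\sigma+1/t$. Then $W=\cL^{-1}F$ satisfies
\begin{multline*}
\big\|\big(\varsigma W,\ \e\varsigma^{1/2}\pa_yW,\ \e^2\pa_y^2(W_m,W_b)\big)\big\|_\sM
+\big\|\big(\e^{1/2}\varsigma^{1/2}W,\ \e^{3/2}\pa_y(W_m,W_b)\big)\big\|_\infty\\
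\le C\|(F,\e^2\pa_yF_\vr)\|_\sM,
\end{multline*}
where the weight $e^{-\sigma t-\sigma'y}$ is inserted in every norm.
\end{lemma}

\begin{proof}
Let first $\sigma'=0$.

\underline{The heat equation.} Let $\mathsf A\ge0$ be self-adjoint, and let $w'+\mathsf Aw=F$, $w(0)=0$. The map $F\mapsto\mathsf Aw$ is bounded on $L^6_tL^2$ by an absolute constant \cite{dS}. The same holds with the weight $t^{1/4}$, as in \cite{PS}: conjugation by the weight adds a kernel bounded by $((t/s)^{1/4}-1)/(t-s)$, which is homogeneous of degree $-1$ and bounded on $L^6$. We apply this and Hardy's inequality on each interval $(0,\tau)$, and get
\begin{equation}\label{mr}
\|(\mathsf Aw,w/t)\|_\sM\le C\|F\|_\sM .
\end{equation}
Take $\mathsf A=\sigma-\e^2\beta_2^0\pa_y^2$ and interpolate. This gives the $\sM$ bounds for $W_b$. For $0<\tau\le t$ we have $\varsigma(t)^{1/2}e^{-\sigma\tau}\le C\tau^{-1/2}$ and $\|k^je^{-c\e^2k^2\tau}\|_{L^2_k}\le C(\e^2\tau)^{-1/4-j/2}$. With \eqref{holder} this gives the $L^\infty$ bounds, even for the $L^1_k$ norm of the Fourier transform.

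\underline{The acoustic part.} Put $\nu=\e^2\beta^0_1$. Let $\hat\vr$ be the cosine transform of $W_\vr$ and $\hat m$ the sine transform of $W_m$. Then
\[
\hat\vr'=-k\hat m+\hat F_\vr,\qquad\hat m'=k\hat\vr-\nu k^2\hat m+\hat F_m .
\]
For $\nu k\le3/2$ the matrix of this system is $-\nu k^2/2+G_0$, where $|G_0|\le Ck$ and $G_0^2=-k^2(1-\nu^2k^2/4)$. So $e^{tG_0}$ is uniformly bounded for $t\in\mathbb R$, and conjugation by it reduces us to the heat equation.

For $\nu k\ge3/2$ set $\hat w=\nu k\hat\vr-\hat m$. We obtain
\[
\hat w'=-\nu^{-1}(\hat w+\hat m)+\nu k\hat F_\vr-\hat F_m,\qquad\hat m'=\nu^{-1}(\hat w+\hat m)-\nu k^2\hat m+\hat F_m .
\]
The cross terms cancel in the energy identity, so the propagator has norm at most $e^{-\tau/\nu}$. By the scalar case of \eqref{mr}, $(\varsigma+\nu^{-1})(\hat w,\hat m)$ is controlled in $\sM$. Thus $\hat m$ solves a heat equation with a controlled source. The bounds for $\hat\vr=(\hat w+\hat m)/(\nu k)$ follow from \eqref{holder} and
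\[
\e\varsigma^{\frac12}\nu^{-1}\le C(\varsigma+\nu^{-1}),\quad\|\hat\vr\|_{L^1_k}\le C\nu^{-\frac12}\|(\hat w,\hat m)\|_{L^2_k},\quad(\e\varsigma/\nu)^{\frac12}e^{-(\sigma+1/\nu)\tau}\le C\tau^{-\frac34}.
\]

Finally, let $\sigma'>0$. The function $\widetilde W=e^{-\sigma'y}W$ solves the same problem with the extra source $-\sigma'A_0\widetilde W+\e^2B_0(2\sigma'\pa_y+\sigma'^2)\widetilde W$. Since $\e^2\sigma\le1$, its norm is at most $Cc_1$ times the left-hand side, so it is absorbed. The terms produced by moving the weight past $\pa_y$ are handled in the same way.
\end{proof}

\section{Approximate solution and error system}

\subsection{Coordinates adapted to the front}
Let $\phi(t,x)>0$ be the function given by Lemma \ref{profiles} below. We use the coordinates $X=\Phi(t,x,y)=x+\phi\,y\,n(x)$. Let $\mathcal J$ be the Jacobian of $\Phi$ with respect to $dS(x)dy$, and let $\na y$ be the gradient of $y$ with respect to $X$. The material derivative becomes $\pa_t+\mathsf a\cdot\na_x+v\pa_y$, which defines $\mathsf a$ and $v$. Our unknown is
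\[
U=(\vr,m,b),\qquad\vr=\rho\mathcal J,\quad m=\vr v,\quad b_i=u\cdot\pa_{x_i}\Phi .
\]
We call $V=(\vr,m)$ its acoustic part. The fields $u$ and $\mathsf a$ are affine functions of $(v,b)$. At $y=0$ we have $m=\rho u\cdot n$, and $b$ is the tangential velocity. The equations become $\cE(U)=\e^2\cV(U)$, where
\begin{gather}
\cE(U)=\pa_tU+A(V)\pa_yU+G(U),\qquad A=\begin{pmatrix}0&1&0\\\cs_*^2-v^2&2v&0\\0&0&v\end{pmatrix},\qquad\cs_*=\cs|\na y|,\nonumber\\
\cV(U)=\big(0,\ \beta_1(\pa_y^2m-v\pa_y^2\vr-2\pa_yv\,\pa_y\vr),\ \beta_2\pa_y^2b\big)+\cV'(U),\label{visc}
\end{gather}
with $\beta_1=(\mu+\mu')|\na y|^2/\rho$ and $\beta_2=\mu|\na y|^2/\rho$. To see this, take the scalar product of the momentum equation with $\na y$ and with $\pa_{x_i}\Phi$. These vectors are orthogonal, and they are eigenvectors of the coefficient of $\pa_y^2$ in $\LL$. The factor of $\beta_1$ is $\vr\pa_y^2v$.

We need only the following facts about the other terms.
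\begin{itemize}
\item $G$ is analytic in $U$, affine in $\na_xU$, and free of other derivatives. Also $G_\vr=\dv_\Gamma(\vr\mathsf a)$. At $y=0$, if $m=0$, then $G_b=\na^\Gamma_bb+\rho^{-1}\na_\Gamma P$.
\item $\cV'_\vr=0$. Both $\cV'$ and $\pa_yG_\vr$ are sums of analytic functions of $U$ multiplied by
\begin{equation}\label{lower}
1,\quad\pa U,\quad\na_x\pa U\quad\text{or}\quad\na_xU\,\pa U,\qquad\pa\in\{\na_x,\pa_y\}.
\end{equation}
\item All coefficients are analytic functions of $x$, $y$ and finitely many $\pa_x^\alpha\pa_t^j\phi$ with $j\le2$.
\end{itemize}

Let $U^e$ be the Euler solution, and write $\bar\vr=\overline{\vr^e}$ and $\beta=\overline{\beta_2(U^e)}$. We identify $b^p$ with $(0,0,b^p)$. Put $[G]=G(\overline{U^e}+b^p)-G(\overline{U^e})$, with the coefficients taken at $y=0$. Under $\mathsf z=\phi z$, the system \eqref{Pr} for $u^p$ becomes
\begin{equation}\label{Pr2}
\left\{\begin{aligned}
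&\pa_tb^p+\mathsf v\pa_zb^p+[G]_b=\beta\pa_z^2b^p,\qquad\bar\vr\,\mathsf v/z=\overline{\pa_ym^e}-\cH\dv_\Gamma(\bar\vr b^p),\\
&b^p|_{z=0}=-\overline{b^e},\qquad b^p|_{z=\infty}=0,\qquad b^p|_{t=0}=0 .
\end{aligned}\right.
\end{equation}
We define $V^p=(\vr^p,m^p)$ by
\begin{equation}\label{Vp}
m^p=\int_z^\infty[G]_\vr\,dz'=\int_z^\infty\dv_\Gamma(\bar\vr b^p)\,dz',\qquad\vr^p=\big(\overline{\cs_*^e}\big)^{-2}\int_z^\infty[G]_m\,dz'.
\end{equation}
The next lemma is proved in the appendix.

\begin{lemma}\label{profiles}
There are $\delta_1>0$ and $\phi$, with $\phi|_{t=0}=\cs(\overline{\rho_0})$ and $\phi^{-1},\pa_t^j\phi=\cO(1)$ for $j\le3$, such that the following holds for $t,y<\delta_1$.

{\rm(i)} The Euler equations have a Lipschitz solution $U^e$. On each side of the front $\{y=t\}$, its derivatives of order at most $2$ are $\cO(1)$. On the front, $v^e+\cs_*^e=1$.

{\rm(ii)} Problem \eqref{Pr2} has a solution with $(t\pa_t)^i(z\pa_z)^j(\sqrt t\pa_z)^lb^p=\cO(e^{-\zeta})$ for all fixed $i,j$ and $l\le2$. Moreover
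\begin{equation}\label{erf}
b^p=b^0+\cO(te^{-\zeta}),\qquad b^0=-\overline{b^e}\,\erfc\Big(\frac z2\Big(\int_0^t\beta\Big)^{-1/2}\Big).
\end{equation}

{\rm(iii)} For $0<|k|<2$ and $|\arg k|<1$, the linearized system $D\cE(U^e)U^1_k=0$ has a solution with $\overline{m^1_k}=-t^2(t+k)^{-2}\,\overline{m^p}$. It is holomorphic in $k$, vanishes for $y\ge t$, and is $C^1$ across the front. It satisfies
\[
U^1_k=\cO(\sqrt t),\qquad\pa_{t,y}^jU_k^1=\cO(|k|^{\frac12-j})\ \ (j=1,2),\qquad k\pa_k\pa_{t,y}^jU^1_k=\cO(|k|^{\frac12-j})\ \ (j=0,1).
\]
\end{lemma}

We record two consequences of (i). Let $e_\pm=(1,\pm1,0)$, so that $A_0e_\pm=\pm e_\pm$. The matrix $A(V^e)-A_0$ vanishes at $t=y=0$. It annihilates $e_+$ on the front, and the vectors $(0,0,b)$ on the wall. By the fundamental theorem of calculus,
\begin{equation}\label{M}
A(V^e)-A_0=M\,(y-tA_0),\qquad M=\cO(1).
\end{equation}
Next, the jump of $\pa_yU^e$ across the front lies in $\ker(A(V^e)-1)=\mathbb Re_+$. So there is $\mathsf g(t,x)$, with $\mathsf g,\pa_t\mathsf g=\cO(1)$, such that $U^e-\mathsf g\,(t-y)_+e_+$ is $C^1$ across the front.

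\subsection{Approximate solution}
Put
\[
\kappa=\e\sqrt{t+\e^2},\qquad\eta=\e^2/\kappa=2\pa_t\kappa,\qquad\vartheta=t^2/(t+\kappa)^2,\qquad\mathsf w=e^{-|t-y|/2\kappa}.
\]
Since $t/\kappa=\eta^{-1}-\eta$, we have
\begin{equation}\label{scales}
\tfrac12\ell\le\eta\le\min(1,\ell/t),\qquad\kappa\vartheta\le\min(t,\kappa)\le2\ell,\qquad1-\vartheta+e^{-t/4\kappa}\le C\eta .
\end{equation}
Let $U^1$ be $U^1_k$ evaluated at $k=\kappa(t)$. With $e_m=(0,1,0)$ we define
\begin{gather*}
K=-(t-y)_+e^{-(t-y)/\kappa}e_++te^{-(t+y)/\kappa}e_m,\qquad S=\e U^1+\mathsf gK,\\
B=\big(\e\vartheta V^p,\ b^p-\e\overline{b^1}e^{-2\zeta}\big),\qquad U^a=U^e+S+B .
\end{gather*}
Then $U^a$ is $C^1$ across the front, takes the initial data for $y>0$, and has $m^a=b^a=0$ at $y=0$. We measure errors with
\begin{equation}\label{e}
\mathsf e=\frac\ell te^{-\zeta/2}+\eta\mathsf w+\eta^{3/2}1_{y<t}+\e^2,\qquad\|\mathsf e(t)\|_{L^2(0,\delta_1)}\le C\e^{3/2}t^{-1/4}.
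\end{equation}

\begin{lemma}\label{approx}
We have
\begin{equation}\label{Ua}
\begin{gathered}
U^a-U^e-b^p=\cO(\ell),\qquad\pa_{t,y}V^a=\cO(1),\qquad\pa_y(b^a-b^p)=\cO(1),\\
\e^2\pa_y\pa_{t,y}V^a=\cO(\min(1,\mathsf e)),\qquad\e^2\pa_y^2(b^a-b^p)=\cO(\mathsf e).
\end{gathered}
\end{equation}
The residual $F^a=\e^2\cV(U^a)-\cE(U^a)$ satisfies $(F^a,\e^2\pa_yF^a_\vr)=\cO(\mathsf e)$ and $F^a_\vr=\cO(1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{profiles} and \eqref{scales}, off the front we have
\begin{align*}
\e U^1&=\cO(\ell),&\e\pa_{t,y}U^1&=\cO(\eta^{1/2}1_{y<t}),&\e^3\pa_y\pa_{t,y}U^1&=\cO(\eta^{3/2}1_{y<t}),\\
K&=\cO(\ell\mathsf w),&\pa_{t,y}K&=\cO(\mathsf w),&\e^2\pa_y\pa_{t,y}K&=\cO(\eta\mathsf w),\\
\e\vartheta V^p&=\cO(\ell e^{-\zeta}),&\e\pa_{t,y}(\vartheta V^p)&=\cO(e^{-\zeta}),&\e^3\pa_y\pa_{t,y}(\vartheta V^p)&=\cO(\eta e^{-\zeta}).
\end{align*}
Also $\e\overline{b^1}e^{-2\zeta}=\cO(\ell e^{-\zeta})$, and on this term $\pa_y$ costs $1/\ell$ and $\pa_t$ costs $1/t$. This proves \eqref{Ua}. The bounds for $\e^2\pa_yF^a_\vr$ and $F^a_\vr=\cO(1)$ follow. Since $\beta_2(U^a)-\beta=\cO(y+\ell)$ and $\e^2\pa_yb^p=\cO(\mathsf e)$, we also obtain
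\begin{equation}\label{Va}
\e^2\cV(U^a)=(0,0,\beta\pa_z^2b^p)+\cO(\mathsf e).
\end{equation}

\underline{The outer part.} By Taylor's formula,
\[
\cE(U^e+S)=D\cE(U^e)S+\cO\big(\ell^2+\ell\eta^{1/2}1_{y<t}+\ell\mathsf w\big).
\]
We have $D\cE(U^e)\e U^1=\e\,\pa_t\kappa\,\pa_kU^1_k=\cO(\eta^{3/2}1_{y<t})$. Next, $(\pa_t+A_0\pa_y)K=\cO(\eta\mathsf w)$. Indeed, in the first term of $K$ only the derivative of $\kappa$ survives, and for the second we use $e^{-t/4\kappa}\le C\eta$. By \eqref{M} and \eqref{trick},
\[
(A(V^e)-A_0)\pa_yK=M\big(ZK-t(\pa_t+A_0\pa_y)K\big)=\cO(\eta\mathsf w).
\]
Hence $\cE(U^e+S)=\cO(\mathsf e)$. The first rows of these identities also give $\pa_tS_\vr+\pa_yS_m=\cO(\eta)$.

\underline{The layer.} The matrix $A$ depends only on the acoustic part, and $U^e+S-\overline{U^e}=\cO(y+\ell)$. Therefore
\[
\cE(U^a)-\cE(U^e+S)=\pa_tb^p+A(V^a)\pa_yB+[G]+\cO(\mathsf e).
\]
By \eqref{Vp}, the acoustic rows equal those of $(1-\vartheta)[G]+\cO(\mathsf e)$, so they are $\cO(\mathsf e)$. In the last row, $v^a\pa_yB_b=(v^a/y)\,z\pa_zb^p+\cO(\mathsf e)$, and
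\[
\frac{m^a}y=\cH\pa_ym^e+\cH\pa_yS_m-\vartheta\cH\dv_\Gamma(\bar\vr b^p).
\]
Treating $y<t$ and $y>t$ separately, we see that $\cH\pa_ym^e=\overline{\pa_ym^e}+\cO(y/t)$. Moreover
\[
t\cH\pa_yS_m=S_\vr+\cH\big(t(\pa_tS_\vr+\pa_yS_m)-ZS_\vr-S_\vr\big)=\cO(\ell).
\]
Thus $v^a/y=\mathsf v/z+\cO((1+\zeta)\ell/t)$. We conclude by \eqref{Pr2} and \eqref{Va}.
\end{proof}

\subsection{Error system}
Let $\beta^0_i$ be the value of $\beta_i(U^e)$ at $t=y=0$. We look for a solution of the form
\begin{equation}\label{good}
U=U^a+W+(0,0,D),\qquad D=\Xi\int_0^yW_\vr\,dy',\qquad\Xi=\pa_yb^p/\bar\vr .
\end{equation}
The equation for $W$ is $\cL W=\cN(W)$, where $\cN(W)=\cL W-\cE(U)+\e^2\cV(U)$.

Put $W^\sharp=(W,\cH W_\vr)$. We introduce three lists of linear expressions in $W$:
\begin{align*}
\bp&=\big(W^\sharp/\ell,\ \cZ W^\sharp,\ \pa_y(W_m,W_b),\ W_m/y,\ \pa_tW_\vr\big),\\
\bs&=\big(t^{-1}W_\vr,\ t^{-1}\cH W_\vr,\ \e t^{-1/2}\pa_yW_\vr,\ \cH(\pa_tW_\vr+\pa_yW_m)\big),\\
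\bq&=\big(t^{-1/2}W^\sharp,\ (1+\e t^{-1/2})\cZ W^\sharp,\ \e^2\na_x^2W^\sharp,\ \e\pa_yW,\ \e^2\cZ\pa_yW,\\
&\qquad t(\pa_t+A_0\pa_y)W,\ t\e^2\pa_t\pa_yW_\vr,\ (t+y+\e)\e^2\pa_y^2(W_m,W_b),\ \e\bs\big).
\end{align*}
The list $\bp$ will be bounded, and $\bq$ will be small compared with $\cL W$. The list $\bs$ is not small, but it involves only the acoustic part.

We write $\cC$ for any matrix that is polynomial in $\bp$, with coefficients that are holomorphic in $W^\sharp$ in a fixed neighbourhood of $0$ and uniformly $\cO(1)$ there. By \eqref{Ua}, the quantities $v/y$, $(V-V^e)/\ell$ and $\na_xU$ are of this form.

\begin{lemma}\label{structure}
We have
\[
\cN(W)=F^a+(0,0,\cO(1)\bs)+\cC\bq .
\]
Moreover, $\cN_\vr-F^a_\vr=\cC\,(W^\sharp,\na_xW^\sharp)$ and $\e^2\pa_y(\cN_\vr-F_\vr^a)=\cC\bq$.
\end{lemma}

\begin{proof}
By Lemma \ref{profiles}(ii),
\[
(y+\ell)\Xi,\quad(y+\ell)^2\pa_y\Xi,\quad\ell^2y\pa_y^2\Xi,\quad ty\pa_t\Xi\quad\text{are all }\cO(1).
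\]
As $\e^2/\ell^2=1/t$, it follows that
\begin{equation}\label{D}
\big(D,(y+\ell)\pa_yD\big)=\cO(1)W^\sharp,\qquad\e^2\pa_y^2D=\cO(1)\bs,\qquad\pa_tD=-\Xi W_m+\cO(1)\bs .
\end{equation}

\underline{Inviscid terms.} First, $G(U)-G(U^a)=\cC\,(W^\sharp,\na_xW^\sharp)$ and $v\pa_yD=\cC W^\sharp$. By \eqref{M},
\begin{equation}\label{Z1}
(A(V)-A_0)\pa_yW=M\big(ZW-t(\pa_t+A_0\pa_y)W\big)+\cC\,\e\pa_yW .
\end{equation}
Next, $(A(V)-A(V^a))\pa_y(U^a-b^p)=\cC W$. Since $\vr-\bar\vr=(y+\ell)\cC$ and $v^a=\cO(y)$,
\[
(v-v^a)\pa_yb^p=\frac{\bar\vr}\vr\,\Xi\,(W_m-v^aW_\vr)=\Xi W_m+\cC W .
\]
The term $\Xi W_m$ cancels against $\pa_tD$. Altogether,
\[
\cE(U)-\cE(U^a)=(\pa_t+A_0\pa_y)W+(0,0,\cO(1)\bs)+\cC\bq .
\]

\underline{Principal viscous terms.} We have $\beta_i(U)-\beta_i^0=(t+y+\e)\cC$. In the second row of \eqref{visc}, differences of coefficients multiply $\e^2\pa_y^2V^a=\cO(1)$ and give $\cC W$. The term $\e^2(\beta_1\pa_yv-\beta_1(U^a)\pa_yv^a)\pa_y\vr^a$ is $\cC\,(W,\e\pa_yW)$. The two remaining terms are $\beta_1$ times multiples of
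\begin{equation}\label{Z2}
\begin{aligned}
\e^2v\,\pa_y^2W_\vr&=\frac vy\,\e^2(Z-t\pa_t)\pa_yW_\vr,\\
\e^2\pa_yv\,\pa_yW_\vr&=\frac1\vr\Big(\pa_ym-v\pa_y\vr^a-\frac vy(Z-t\pa_t)W_\vr\Big)\e^2\pa_yW_\vr ,
\end{aligned}
\end{equation}
and both are $\cC\bq$. In the third row we use \eqref{D}, the bound $\e^2\pa_y^2b^a=\cO(1/t)$, and the expansion $\beta_2(U)-\beta_2(U^a)=(\cO(1)+\e\cC)W_\vr=\e\cC$. They give
\[
\beta_2(U)\e^2\pa_y^2D+(\beta_2(U)-\beta_2(U^a))\e^2\pa_y^2b^a=\cO(1)\bs+\cC\,\e\bs .
\]

\underline{Terms of type \eqref{lower}.} We have $\e^2\pa_yU^a=\cO(\e t^{-1/2})$, $\e^2\pa_yD=\cO(\e t^{-1/2})W^\sharp$ and $\na_xU=\cC$. In each difference we let the variation of the coefficient multiply the factor built from $U^a$. We also write
\[
\na_xU\pa U-\na_xU^a\pa U^a=\na_xU\,\pa(U-U^a)+\na_x(U-U^a)\,\pa U^a .
\]
After multiplication by $\e^2$, every term is $\cC\bq$. This covers $\e^2\pa_yG_\vr$, and it completes the proof of
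\begin{equation}\label{Vdiff}
\e^2\cV(U)-\e^2\cV(U^a)=\e^2B_0\pa_y^2W+(0,0,\cO(1)\bs)+\cC\bq .
\end{equation}
The lemma follows.
\end{proof}

\section{Analytic estimates of the error}

\subsection{Localization}
Let $\chi$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Let $\delta<\delta_1$. In this section the unknown depends also on a parameter $L$ near $\delta$. \emph{We replace $Z$ by $t\pa_t+y\pa_y+L\pa_L$, both in \eqref{norm} and in $\bp,\bq$.} Norms are evaluated at $L=\delta$. Lemma \ref{rules} and the bounds on $U^a$ are unaffected, and now $Z\chi(y/L)=0$.

With the new $Z$, the formulas of Lemma \ref{structure} define a modified operator $\widetilde\cN$. The field $Z$ was used only in \eqref{Z1} and \eqref{Z2}. So, with $\dot W=L\pa_LW$,
\begin{equation}\label{defect}
\widetilde\cN(W)=\cN(W)-M\dot W-\e^2\beta_1\frac vy\Big(\pa_y\dot W_\vr-\frac2\vr\dot W_\vr\,\pa_yW_\vr\Big)e_m .
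\end{equation}

Take $\Lambda=\gamma t$ in \eqref{norm}, with $\gamma\ge1$ and $T\le1/\gamma$. For $0<\iota\le1$ let
\[
|F|_N=|(F_\vr,\e^2\pa_yF_\vr,F_m)|_{\sM,N}+\e^{3/2}|F_\vr|_{\infty,N}+\iota|F_b|_{\sM,N}.
\]
A star on a norm means that the weight $e^{-\sigma_*(t+c_1y)}$ is inserted, where $\sigma_*=1/(2\e^2)$. Set
\[
N_0=\lfloor\sigma_*/\gamma\rfloor,\qquad\theta=\sqrt T+\delta+\e+\gamma^{-1}.
\]
We fix $r$ so small that all the $\cO$ bounds above give bounds for the sums \eqref{norm}, and that the absorption in the next proof works. This choice does not depend on $\iota,\gamma,\delta,T$.

\begin{lemma}\label{lists}
Let $W=\cL^{-1}F$ and $2\le N\le N_0$. On $y\le\delta$ we have
\begin{gather*}
|\bs|_{\sM,N-2}\le C|F|_N,\qquad\e^{3/2}|\bp|_{\infty,N-2}+|\e^2B_0\pa_y^2W|_{\sM,N-2}\le C\iota^{-1}|F|_N,\\
|\bq|_{\sM,N-2}+\e^{3/2}|(W^\sharp,\na_xW^\sharp)|_{\infty,N-2}\le C\iota^{-1}\theta|F|_N ,
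\end{gather*}
with $C$ independent of $\iota,\gamma,\delta,T,N$. The same holds for the starred norms.
\end{lemma}

\begin{proof}
The equation for $W$ gives
\[
(\pa_t+A_0\pa_y)Z^kW=(Z+1)^kF+\e^2B_0\pa_y^2(Z-1)^kW .
\]
This and the differentiation in $x$ are justified by difference quotients along dilations and translations. We apply Lemma \ref{model} to $\cZ^IW$ with $(\sigma,\sigma')=(\gamma|I|,0)$. In the starred case we take $(\gamma|I|+\sigma_*,c_1\sigma_*)$. In both cases $\sigma\le\e^{-2}$.

Now sum with the weights $r^{|I|}/I!$. The commutators involve only $\e^2\pa_y^2\cZ^J(W_m,W_b)$ with $J<I$, and they have no $\vr$ component. By the binomial formula they contribute at most $Cr$ times the left-hand side, and are absorbed.

The acoustic part is estimated by $(F_\vr,F_m)$ alone. The operator $\cH$ is bounded on $L^2$ and $L^\infty$ with any decreasing weight. This gives the bound for $\bs$.

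By Lemma \ref{rules}, each extra $\cZ$ costs $C|I|\le C\sigma/\gamma$. Since $\e^2\sigma\le1$,
\[
\sigma(1+\e t^{-1/2})+\e^2\sigma^2\le3\varsigma,\qquad\e\sigma\le\varsigma^{1/2},\qquad1\le\sqrt{T\varsigma},\qquad t^{-1/2}\le\varsigma^{1/2}.
\]
These inequalities handle all the entries without time derivatives. For the others, use $(\pa_t+A_0\pa_y)W=F+\e^2B_0\pa_y^2W$ and its first row $\pa_tW_\vr=F_\vr-\pa_yW_m$.
\end{proof}

\subsection{An exponentially accurate solution}

\begin{proposition}\label{inner}
There are $a,c,T,C>0$ such that, for small $\e$, there is a pair $(\rho^*,u^*)$ on $[0,T]\times\{Y<3a\}$ with the following properties. It satisfies the initial and boundary conditions in \eqref{NS}. It satisfies the equations up to errors of size $Ce^{-c/\e^2}$ in $L^2_{t,X}$. Finally,
\begin{gather}
|\rho^*-\rho^e|+|u^*-u^e-u^p(t,x,Y/\e)|\le C\e\,\omega(x),\qquad\ell|\na u^*|+Y|\na\rho^*|\le C,\label{in1}\\
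\e^2|\LL u^*|\le Ct^{-1}e^{-cY/\ell}+\mathsf h,\qquad\int_0^T\sup_x\|\mathsf h\|_{L^2_Y}^2dt\le C\e^3 .\label{in2}
\end{gather}
\end{proposition}

\begin{proof}
\underline{The iteration.} Define
\[
\mathcal T(F)=\chi(y/L)\widetilde\cN(\cL^{-1}F),\qquad F_0=0,\qquad F_{j+1}=\mathcal T(F_j).
\]
By Lemma \ref{approx} and \eqref{e}, $|F_1|_{N_0}\le C_0\e^{3/2}$. Here $C_0$ does not depend on $\iota,\gamma,\delta,T$, provided that $\e^2\le\delta$.

Suppose that $|F|_N\le2C_0\e^{3/2}$. By Lemma \ref{lists}, $|\bp|_{\infty,N-2}\le C_\iota$ and $|W^\sharp|_{\infty,N-2}\le C_\iota\e$. Hence the matrices $\cC$ and their first derivatives in $\bp$ are bounded in the algebra $|\cdot|_{\infty,N-2}$.

Let $\bp',\bq',\bs'$ be the lists associated with an increment $F'$. The differential of $\cC\bq$ is $\cC\bq'+(\pa_\bp\cC\,\bp')\bq$. Its norm is at most
\[
C_\iota\theta|F'|_N+C_\iota\,\e^{-3/2}|F'|_N\cdot\theta\e^{3/2}\le C_\iota\theta|F'|_N.
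\]
The two additional norms of the first component are estimated in the same way. The term $\cO(1)\bs'$ occurs only in the last component, so it contributes $C\iota|F'|_N$. We choose first $\iota$ small and then $\theta$ small. This gives
\begin{equation}\label{contr}
|D\mathcal T(F)F'|_{N-2}\le\tfrac12|F'|_N,\qquad|D\mathcal T(F)F'|^*_{N-2}\le\tfrac12|F'|^*_N ,
\end{equation}
where for the second bound the weight is put on the primed factor. By induction, for $2j+2\le N_0$,
\[
|F_j|_{N_0-2j}\le2C_0\e^{3/2},\qquad|F_{j+1}-F_j|_{N_0-2j-2}\le2^{-j}C_0\e^{3/2}.
\]
Only finitely many iterates occur. By the chain rule and Lemma \ref{model}, each has derivatives $\cZ^I\pa_L^k$ of every order in the spaces used.

\underline{Dependence on $L$.} The field $L\pa_L$ commutes with $\cZ$ and $\cL^{-1}$, and $U^a$ does not depend on $L$. Therefore
\[
\dot F_{j+1}=D\mathcal T(F_j)\dot F_j-(y/L)\chi'(y/L)\,\widetilde\cN(\cL^{-1}F_j).
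\]
The last term has norm at most $C\e^{3/2}$ and is supported in $y\ge\delta/2$. So \eqref{contr} yields $|\dot F_j|^*_{N_0-2j}\le Ce^{-c_1\sigma_*\delta/2}$.

Take $j=\lfloor N_0/4\rfloor$, $W=\cL^{-1}F_j$ and $T\le c_1\delta/8$. On $y\le\delta/4$ the starred weight is at least $e^{-3c_1\sigma_*\delta/8}$. Hence on this set all the quantities of Lemma \ref{lists}, formed with $\dot W$, are $O(e^{-c/\e^2})$.

\underline{Conclusion.} Let $U^*$ be given by \eqref{good} at $L=\delta$. Choose $a$ with $\{Y<3a\}\subset\{y<\delta/4\}$. On this set,
\[
\cE(U^*)-\e^2\cV(U^*)=F_j-F_{j+1}+\widetilde\cN(W)-\cN(W).
\]
By \eqref{defect} and \eqref{holder}, this is $O(e^{-c/\e^2})$ in $L^2_{t,y}$.

The bounds \eqref{in1} follow from \eqref{Ua}, \eqref{D}, the boundedness of $\bp$, and the identity $y\pa_yW_\vr=ZW_\vr-\dot W_\vr-t\pa_tW_\vr$. By \eqref{Va}, \eqref{Vdiff} and Lemma \ref{lists}, the function $\e^2\cV(U^*)-(0,0,\beta\pa_z^2b^p)$ is $O(\e^{3/2})$ in $L^2_{t,y}$, and so are its $x$-derivatives up to order $d$. Sobolev's inequality in $x$ gives \eqref{in2}. This finishes the proof when $\Gamma$ is compact.

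In the half-space we also need the factor $\omega(x)$, in order to integrate in $x$. Here the coordinates have no curvature terms and $(\rho_\infty,0)$ is a solution. All the contraction estimates, here and in the appendix, hold at each fixed $x$. So at each $x$ the iterates and their limits are bounded by twice the first increment. By (H3), this shows in turn that the bounds for the following quantities carry the factor $\omega(x)$: the deviation of $(U^e,\phi)$ from the constant state, $\mathsf g$, $b^p$ and $U^1_k$. Every term of $F^a$ and of $\cV(U^a)$ contains one of these. Hence the bounds for $F_j$, $F_{j+1}-F_j$ and $\dot F_j$ carry the factor too.
\end{proof}

\section{Proof of Theorem \ref{main}}

From now on $T$ may be decreased, while the constants of Proposition \ref{inner} stay fixed. We omit the superscript $\e$ on the exact solution. We use two classical facts.

\underline{The Cauchy problem.} Extend the data to $\mathbb R^d$, keeping (H1). For $0\le\e\le1$ the Cauchy problem has a solution $(\rho^i,u^i)$ on an interval independent of $\e$. The density is bounded below and $(\rho^i-\rho_\infty,u^i)$ is bounded in $H^s$, see \cite{Kaw}. The bound is uniform in $\e$ because the viscous commutators are absorbed by the dissipation. Regarding $\e^2\LL u^i$ as a source in the Euler system, we see that $(\rho^i,u^i)$ differs from its value at $\e=0$ by $O(\e^2)$ in $H^{s-2}\subset L^2\cap L^\infty$.

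Lipschitz solutions of the Euler equations are unique in domains of determinacy. So for small $T$ the solution at $\e=0$ agrees with that of Lemma \ref{profiles} on $\{a<Y<3a\}$. Together they define $(\rho^e,u^e)$ on $\Omega$.

\underline{Maximal regularity.} The operator $-\rho_0^{-1}\LL$ is strongly elliptic, with bounded and uniformly continuous coefficients. With the Dirichlet condition it has maximal $L^{p_1}$-regularity on $L^q(\Omega)$ for every $1<p_1<\infty$, after a shift. See \cite{DHP} for compact $\Gamma$ and \cite{DK} for the half-space, and recall that this property does not depend on $p_1$. We rescale time and perturb the coefficient. This gives $\eta_0\in(0,\frac12\inf\rho_0)$ such that, for $p_1\in\{p,2\}$,
\begin{equation}\label{MR}
\|e^{-\sigma t}(\pa_tw,\sigma w,\e^2\na^2w)\|_{L^{p_1}L^q}\le C\|e^{-\sigma t}(\pa_tw-\e^2\rho^{-1}\LL w)\|_{L^{p_1}L^q}
\end{equation}
whenever $\|\rho-\rho_0\|_\infty\le\eta_0$, $\sigma\ge C\e^2$, and $w$ vanishes on $\Gamma$ and initially. The corresponding linear problem is solvable.

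Put $\mathbb E=H^1_tL^q\cap L^2_t(W^{2,q}\cap W^{1,q}_0)$ and $\alpha=1-d/q$. Then $\mathbb E\subset C_tB^1_{q,2}\subset C_tC^\alpha$.

\begin{lemma}\label{start}
There is $k_0$ such that \eqref{NS} has a solution of class \eqref{class} on $[0,t_1]$, where $t_1=\e^{k_0}$. It satisfies $\|\mathsf D^\e\|_\infty\le C\e$ and
\[
\|u\|_{\mathbb E(t_1/2,t_1)}+\|\na\rho(t_1)\|_{L^q}\le\e^{-C}.
\]
As long as $\|\rho-\rho_0\|_\infty\le\eta_0$, it is unique, and it can be continued while $u$ is bounded in $\mathbb E$ and $\rho-\rho_\infty$ in $W^{1,q}$.
\end{lemma}

\begin{proof}
We use Lagrangian coordinates. Let $\mathbf X=\mathrm{id}+\int_0^t\tilde u$, where $\tilde u=u\circ\mathbf X$, and let $\mathsf N=\na\mathbf X-\mathrm{Id}$. Then $\rho\circ\mathbf X=\rho_0/\det\na\mathbf X$, and
\begin{equation}\label{Lag}
\rho_0\pa_t\tilde u-\e^2\LL\tilde u=\e^2\dv(\mathsf Q(\mathsf N)\na\tilde u)-\operatorname{cof}(\na\mathbf X)\,\na P(\rho_0/\det\na\mathbf X),
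\end{equation}
where $\mathsf Q$ is smooth and $\mathsf Q(0)=0$. In this proof, $\lesssim$ allows fixed powers of $1/\e$. The field
\[
u^s=u_0-\chi_0(Y)\,\overline{u_0}\,\erfc\Big(\frac Y{2\e}\sqrt{\frac{\overline{\rho_0}}{\mu t}}\Big)
\]
vanishes on $\Gamma$ and belongs to the class \eqref{class}. It satisfies
\[
\|\na u^s\|_\infty\lesssim t^{-\frac12},\qquad\|\na^2u^s\|_{L^q}\lesssim t^{-1+\frac1{2q}},\qquad\|\rho_0\pa_tu^s-\e^2\LL u^s\|_{L^q}\lesssim t^{-\frac12+\frac1{2q}} .
\]
In the last bound the terms of order $1/t$ cancel, because $\overline{u_0}\cdot n=0$.

Let $\tilde u=u^s+w$, with $w(0)=0$ and $\|w\|_{\mathbb E(0,t_1)}\le\e$. Then $\|\mathsf N\|_\infty\lesssim t^{1/2}$ and $\|\na\mathsf N\|_{L^q}\lesssim t^{1/2q}$. An increment $w'$ changes $\mathsf N$ by at most $Ct^{1/2}\|w'\|_{\mathbb E}$ in $W^{1,q}\subset L^\infty$. So the source in the equation for $w$ has norm $\lesssim t_1^{1/2q}$ in $L^2L^q$, and its Lipschitz constant obeys the same bound. For $k_0$ large, \eqref{MR} gives a fixed point.

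The map $\mathbf X$ is the identity on $\Gamma$ and $\mathsf N$ is small, so $\mathbf X$ is a diffeomorphism of $\overline\Omega$. We have $|\mathbf X-\mathrm{id}|\le Ct$ and $|\na u^s|\le C/\ell$. Hence $|u-u^s|+|\rho-\rho_0|\le C\e$. By \eqref{erf}, $|u^e+\chi_0u^p-u^s|\le Ct$. The stated bounds follow.

On any time interval of length $\tau$ we have $\|\mathsf N\|_{L^\infty W^{1,q}}\le C\tau^{1-1/p_1}\|\tilde u\|_{L^{p_1}W^{2,q}}$, and $W^{1,q}$ is an algebra. So \eqref{Lag}, restarted at any time, is a contraction on bounded sets for small $\tau$. Taking $p_1=p$ gives uniqueness, and taking $p_1=2$ gives continuation.
\end{proof}

\begin{lemma}\label{local}
Suppose that the solution exists on $[0,T']\subset[0,T]$, with $\|\rho-\rho_0\|_\infty\le\eta_0$ and $\|u\|_\infty\le M_0$. Then on $[0,T']$ we have $\|(\rho-\rho_\infty,u)\|_{L^2}\le C$ and
\[
\|(\rho-\rho^*,u-u^*)\|_{L^2(Y<2a)}+\|(\rho-\rho^i,u-u^i)\|_{L^2(Y>a)}\le Ce^{(CT-c_2)/\e^2},
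\]
where $C$ and $c_2>0$ do not depend on $T$ or $T'$.
\end{lemma}

\begin{proof}
We localize the relative energy method, for which see \cite{FJN}. Let $(\rho',u')$ be a pair with $u'$ bounded and $\rho'$ bounded above and below. Let $f$ be its residual in the continuity equation, and $\rho'g$ its residual in the momentum equation. Let $H''=P'/\rho$, and write $H(\rho|\rho')=H(\rho)-H(\rho')-H'(\rho')(\rho-\rho')$, and likewise for $P$. Put $w=u-u'$ and $\mathfrak e=\frac12\rho|w|^2+H(\rho|\rho')$. A direct computation gives
\begin{equation}\label{rel}
\begin{aligned}
\pa_t\mathfrak e+\dv\mathfrak q-\e^2w\cdot\LL w={}&-\rho\,(w\cdot\na u')\cdot w-P(\rho|\rho')\dv u'-\e^2\frac{\rho-\rho'}{\rho'}w\cdot\LL u'\\
&-\rho w\cdot g-H''(\rho')(\rho-\rho')f,
\end{aligned}
\end{equation}
where $\mathfrak q=\frac12\rho|w|^2u+H(\rho|\rho')u'+\rho(H'(\rho)-H'(\rho'))w$. Note that $|\mathfrak q|\le C\mathfrak e$.

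If $\Omega$ is unbounded, we justify each integration of \eqref{rel} by inserting the weight $e^{-|X|/R}$ and letting $R\to\infty$. The choice $(\rho',u')=(\rho_\infty,0)$ gives the first assertion.

Now take $(\rho',u')=(\rho^*,u^*)$ and $\Omega'=\{Y<2a\}$. Let
\[
\varphi=\big(e^{-\operatorname{dist}(X,\Omega')/\e^2}-e^{-a/\e^2}\big)_+,\qquad|\na\varphi|\le\e^{-2}(\varphi+e^{-a/\e^2}).
\]
With $\|\cdot\|$ the norm of $L^2(\Omega)$, put
\[
E(t)=\sup_{[0,t]}\|\varphi(\rho-\rho^*,w)\|^2+\e^2\int_0^t\|\na(\varphi w)\|^2 .
\]
We multiply \eqref{rel} by $\varphi^2$ and integrate. Since $\varphi w$ vanishes on $\Gamma$,
\[
-\int\varphi^2w\cdot\LL w\ge c\|\na(\varphi w)\|^2-C\|\,|w|\na\varphi\|^2 .
\]
Let $h_0(t)=\sup_x\|\mathsf h\|_{L^2_Y}$. We use \eqref{in2}, Hardy's inequality, and $\|\varphi w\|_{L^2_xL^\infty_Y}\le C\|\na(\varphi w)\|$. They bound the term containing $\LL u^*$ by
\[
C(\e t^{-1/2}+h_0)\|\varphi(\rho-\rho^*)\|\,\|\na(\varphi w)\| .
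\]
Together with \eqref{in1}, this gives
\begin{equation}\label{gron}
E(t)\le Ce^{-c/\e^2}+C\int_0^t\Big((\e^{-2}+\ell^{-1}+\e^{-2}h_0^2)E+s^{-1}\|\varphi(\rho-\rho^*)\|^2\Big)ds .
\end{equation}

For $s\ge\e^2$ the last term is at most $\e^{-2}E$. For $s\le\e^2$ we use the equation
\[
(\pa_t+u\cdot\na)\log(\rho/\rho^*)=-\dv w-w\cdot\na\log\rho^*-f/\rho^* .
\]
Test it with $\varphi^2\rho\log(\rho/\rho^*)$, and use $Y|\na\rho^*|\le C$ and Hardy's inequality. We obtain
\[
\|\varphi(\rho-\rho^*)(s)\|\le C\int_0^s\big(\|\na(\varphi w)\|+\e^{-2}E^{1/2}\big)+C\sqrt s\,e^{-c/\e^2}\le C\sqrt s\big(\e^{-1}E(s)^{1/2}+e^{-c/\e^2}\big).
\]
So the last term of \eqref{gron} is always at most $C\e^{-2}E+Ce^{-c/\e^2}$. Gronwall's lemma gives the bound on $\{Y<2a\}$.

For $(\rho^i,u^i)$ we take $\Omega'=\{Y>a\}$, so that $\varphi$ itself vanishes on $\Gamma$. Now $f=g=0$, and $\na u^i$ and $\LL u^i$ are bounded. Hence \eqref{gron} holds with the integrand $\e^{-2}E$ alone, and we conclude as before.
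\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Let $M_0-2$ be an upper bound for $|u^e|+|u^p|$, $\ell|\na u^*|$ and $\ell|\na u^i|$. We assume that the solution of Lemma \ref{start} exists up to a time $T'\le T$, and that
\begin{equation}\label{boot}
\|\rho-\rho_0\|_\infty\le\eta_0,\qquad\|u\|_\infty\le M_0,\qquad\int_{t_1}^{T'}\big(\|\na u\|_\infty-M_0/\ell\big)_+dt\le1 .
\end{equation}
We shall improve these bounds.

\underline{A crude bound in strong norms.} By \eqref{boot}, for $t_1\le s\le t$,
\[
\exp\Big(C\int_s^t\|\na u\|_\infty\Big)\le Ce^{C\sqrt{t-s}/\e}\le Ce^{(t-s)/\e^2}.
\]
The differentiated continuity equation therefore gives
\[
\|\na\rho(t)\|_{L^q}\le\e^{-C}e^{t/\e^2}+C\int_{t_1}^te^{(t-s)/\e^2}\|\na^2u(s)\|_{L^q}ds .
\]
Let $\sigma=k_1\e^{-2}$ with $k_1\ge2$, and let $\mathsf X$ be the left side of \eqref{MR} for $u$ on $(t_1,T')$, with $p_1=2$. Young's inequality and interpolation give
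\[
\|e^{-\sigma t}\na\rho\|_{L^2L^q}\le\e^{-C}+Ck_1^{-1}\mathsf X,\qquad\|e^{-\sigma t}u\cdot\na u\|_{L^2L^q}\le Ck_1^{-1/2}\mathsf X .
\]
We apply \eqref{MR} to $u$, multiplied by a cutoff in time that vanishes at $t_1/2$ and equals $1$ after $t_1$. For $k_1$ large we obtain $\mathsf X\le\e^{-C}$. Hence
\begin{equation}\label{crude}
\|u\|_{\mathbb E(t_1/2,T')}+\sup_{[t_1,T']}\big(\|\rho-\rho_\infty\|_{W^{1,q}}+\|\mathsf D^\e\|_{C^\alpha}\big)\le\e^{-C}e^{CT/\e^2}.
\end{equation}

\underline{Closing the bootstrap.} Let $h=e^{-c_2/((d+2)\e^2)}$. Every $X\in\Omega$ is within $2h$ of the centre of a ball of radius $h$ that lies in $\{Y<2a\}$ or in $\{Y>a\}$. Let $(\rho',u')$ be $(\rho^*,u^*)$ or $(\rho^i,u^i)$ accordingly. On this ball, $(\rho',u')$ is within $C\e$ of $(\rho^e,u^e+\chi_0u^p)$. We average against a nonnegative bump function on the ball. For $t\ge t_1$, with $L^2$ norms taken on the ball, this gives
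\begin{align*}
|\mathsf D^\e(t,X)|&\le C\e+Ch^\alpha\|\mathsf D^\e\|_{C^\alpha}+Ch^{-d/2}\|(\rho-\rho',u-u')\|_{L^2},\\
|\na u(t,X)|&\le M_0/\ell+Ch^\alpha\|u\|_{W^{2,q}}+Ch^{-1-d/2}\|u-u'\|_{L^2}.
\end{align*}
Choose $T$ small, independently of $\e$. By \eqref{crude} and Lemma \ref{local}, the last two terms of each line are then $O(e^{-c/\e^2})$, in $L^\infty_t$ for the first line and in $L^2_t$ for the second. Since $|\rho^e-\rho_0|\le CT$, all three bounds in \eqref{boot} are strictly improved.

By continuity and Lemma \ref{start}, the solution exists on $[0,T]$ and $\|\mathsf D^\e\|_\infty\le C\e$. The $L^2$ bound follows from Lemma \ref{local}, \eqref{in1} and the $O(\e^2)$ estimate for the Cauchy problem. This proves \eqref{rate}.

\underline{Optimality.} By Lemma \ref{profiles}(iii), $U^1_k$ converges uniformly as $k\to0$ to a continuous function $U^1_0$, with $\overline{m^1_0}=-\overline{m^p}$. By \eqref{Vp} and \eqref{erf},
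\[
\overline{m^p}=-2\sqrt{\mu t/\pi}\,\dv_\Gamma(\sqrt{\rho_0}\,u_0)+O(t^{3/2}).
\]
Suppose that the divergence is not identically zero. Then $m^1_0\ne0$ in $L^2(\mathcal K)$ for some compact set $\mathcal K\subset[0,T]\times\{Y<2a\}$.

The terms $\mathsf gK$, $\e\vartheta m^p$ and $W$ are $O(\e^{3/2})$ in $L^2(\mathcal K)$. By Lemma \ref{local}, the normal mass flux $m$ of the exact solution satisfies $(m-m^e)/\e\to m^1_0$ in $L^2(\mathcal K)$. On the other hand $|m-m^e|\le C|\mathsf D^\e|+CY|u^p|$, and $Yu^p$ is $O(\e^{3/2})$ in $L^2(\mathcal K)$. Hence $\|\mathsf D^\e\|_{L^2(\mathcal K)}\ge c\e$, which gives both lower bounds.\qed

\appendix
\section{The Euler and Prandtl profiles}

We prove Lemma \ref{profiles}. The radius $r$ is always taken small enough for the given functions to have finite norms.

\subsection{Transport estimates}
Take $\Lambda=3t+(y-t)_+$ in \eqref{norm}, on the set $Q=\{t,y>0:\Lambda<3\}$. Derivatives are taken separately on each side of the front. For $l\ge0$, let $\cA_l$ be the algebra with norm $\sup_x\sum_{|\alpha|\le l}|\pa_{t,x,y}^\alpha F|_\infty$. Define $\cA_{-1}$ like $\cA_0$, with the extra factor $(1+|I|)^{-1}$ in \eqref{norm}. It is a module over $\cA_0$, and $\cZ$ maps $\cA_0$ to $\cA_{-1}$. For $l\ge0$ put
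\[
\cB_l=\{F\in\cA_{l-1}:\pa_y^lF\in\cA_{-1}\}.
\]
This is a module over $\cA_l$, and an algebra if $l\ge1$. Also $\na_x$ maps $\cA_l$ to $\cB_l$.

\begin{lemma}\label{transport}
Let $0\le l\le3$ and $j\in\{0,\pm1\}$.

{\rm(a)} Let $(\pa_t+j\pa_y)R_j=F_j$, with $R|_{t=0}=0$ and $R_+-R_-=g$ at $y=0$. Assume that $g$ is continuous, that $g|_{t=0}=0$, and that $F_+$ is continuous across the front. Then $R$ is continuous across the front, and $\|R\|_{\cA_l}\le C(\|F\|_{\cB_l}+\|g\|_{\cA_l})$.

{\rm(b)} Let $\alpha\in\cB_3$ be continuous and vanish on $\{y=jt\}\cap\overline Q$. Then
\[
\|\alpha\,\pa_yR_j\|_{\cB_l}\le C\|\alpha\|_{\cB_3}\big(\|R_j\|_{\cA_l}+\|(\pa_t+j\pa_y)R_j\|_{\cB_l}\big).
\]

{\rm(c)} If $h=h(t,x)$ and $\phi=\frac1t\int_0^th$, then $\|(\phi,y\na_x\phi)\|_{\cA_3}\le C\|h\|_{\cA_3}$.

All three statements also hold on $Q\cap\{t<\tau\}$, with the same constants.
\end{lemma}

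\begin{proof}
(a) Along each characteristic, $\Lambda$ increases at rate at least $1$. So the integral of $e^{|I|\Lambda}$ along a backward characteristic is at most $Ce^{|I|\Lambda}/(1+|I|)$. This integration is homogeneous under dilations, so it maps $\cA_{-1}$ to $\cA_0$.

Apply at most $l$ derivatives in $(x,y)$ to the explicit formula for $R$. We get integrals of the same derivatives of $F$, which lie in $\cA_{-1}$. We also get derivatives of $g$, and derivatives of $F$ of order at most $l-1$. These are evaluated where the broken characteristic meets the wall or the front. Such points depend linearly on $(t,y)$ and have smaller $\Lambda$, so these terms lie in $\cA_0$. Time derivatives are then read off from the equation.

(b) We have $\alpha/(y-jt)\in\cA_0$. To see this, integrate the gradient of $\alpha$ along the segment to $(t,y)$ from $(t,t)$, $(t,0)$ or $(0,0)$, for $j=1,0,-1$ respectively. On these segments $\Lambda\le\Lambda(t,y)$. The only term not covered by the module property is $\alpha\pa_y^{l+1}R_j$. For it, apply \eqref{trick} to $\pa_y^lR_j$.

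(c) We have $\pa_t^i\phi=\int_0^1s^i(\pa_t^ih)(st)\,ds$, which gives the bound for $\phi$. The additional derivative is paid for by the inequality
\[
\frac yt\int_0^te^{3|I|s}ds\le\int_0^te^{3|I|s}ds+(y-t)_+e^{3|I|t}\le\frac{Ce^{|I|\Lambda}}{1+|I|}.\qedhere
\]
\end{proof}

\subsection{The compressible Euler equations}
Let $\mathsf n=\na y/|\na y|$. It is an analytic function of $(x,Y,\na_xY)$, where $Y=\phi y$. Let $\Pi'(\rho)=\cs/\rho$. We use the Riemann variables
\[
R_\pm=\Pi(\rho)\pm u\cdot\mathsf n,\qquad R_0=b .
\]
We rescale $(t,y)\to\delta_1(t,y)$, so that now $Y=\delta_1\phi y$. Since $\phi|\na y|\,n\cdot\mathsf n=1$ in the original variables, the Euler system becomes
\begin{equation}\label{Riem}
(\pa_t+\lambda_j\pa_y)R_j=\delta_1\mathsf G_j,\qquad\lambda_j=\frac{\mathsf H_j-y\pa_t\phi}\phi,\qquad\mathsf H_j=\frac{u\cdot\mathsf n+j\cs}{n\cdot\mathsf n},
\end{equation}
with $R_+=R_-$ at $y=0$. Here $\lambda_j=v+j\cs_*$. The source $\mathsf G_j$ is a linear combination of
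\[
1,\qquad\na_xR,\qquad\na_x^2Y,\qquad(\pa_t+\lambda_j\pa_y)(y\phi,\,y\na_x\phi).
\]
Its coefficients, like $\mathsf H_j$, are analytic in $(x,R,Y,\na_xY)$. With $h=\pa_t(t\phi)$, the condition $\lambda_+=1$ on the front is equivalent to $h=\mathsf H_+|_{y=t}$.

Put $\cs_0=\cs(\overline{\rho_0})$, and let $R^{\rm in}(x,y)$ be the initial data, computed with $\phi=\cs_0$. By (H3), $R^{\rm in}-\overline{R^{\rm in}}$ is $O(\delta_1)$ in $\cA_4$. By (H2), $R^{\rm in}$ satisfies the boundary condition.

Consider pairs $(F,h)\in\cB_3\times\cA_3$, with $F_+$ continuous, $h=h(t,x)$ and $h|_{t=0}=\cs_0$. Let $R-R^{\rm in}$ be given by Lemma \ref{transport}(a) with $g=0$, and let $\phi=\frac1t\int_0^th$. Define
\begin{gather*}
\alpha_+=\lambda_+-\lambda_+|_{y=t},\qquad\alpha_0=\lambda_0,\qquad\alpha_-=\lambda_-+1,\\
\widehat F_j=-j\pa_yR_j^{\rm in}-\alpha_j\pa_yR_j+\delta_1\mathsf G_j,\qquad\widehat h=\mathsf H_+|_{y=t}.
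\end{gather*}
By Lemma \ref{transport}(c), $y\phi$ and $y\na_x\phi$ lie in $\cA_3$. They are linear in $y$, so their first derivatives lie in $\cB_3$. Hence, for $(F,h-\cs_0)$ and $\delta_1$ small, $\widehat h\in\cA_3$ and $\alpha_j,\mathsf G_j\in\cB_3$ depend analytically on $(F,h)$.

The function $\alpha_j$ is continuous and vanishes on $\{y=jt\}\cap\overline Q$. Its norm is at most $C\mathsf d$, where $\mathsf d=\delta_1+\|F\|+\|h-\cs_0\|$. Also $\widehat F_+$ is continuous and $\widehat h|_{t=0}=\cs_0$. We apply Lemma \ref{transport}(b) to $R-\overline{R^{\rm in}}$, and obtain
\[
\|\widehat F\|\le C(\delta_1+\mathsf d^2),\qquad\|\widehat h-\cs_0\|\le C(\delta_1+\|F\|).
\]
Likewise, $\widehat F$ has Lipschitz constant $C\mathsf d$. The map $\widehat h$ has Lipschitz constant $C$ in $F$ and $C\delta_1$ in $h$. So we have a contraction for the norm $k_2\|F\|+\|h-\cs_0\|$ on a ball of radius $O(\delta_1)$, if $k_2$ is large and $\delta_1$ is small.

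At the fixed point $\lambda_+|_{y=t}=1$. Hence $\alpha_j=\lambda_j-j$, and \eqref{Riem} holds. Finally, $U^e$ is an analytic function of $x,y,R,\phi,y\na_x\phi$ and $y\pa_t\phi$, so $U^e\in\cA_2$. This proves Lemma \ref{profiles}(i).

\subsection{The compressible Prandtl equations}
We return to the original time. We use \eqref{norm} with the commuting fields $\cZ=(t\pa_t,z\pa_z,\na_x)$, with $\Lambda=\gamma t$ for $t\le1/\gamma$, and with $\|F\|_E=\|e^\zeta F\|_\infty$. By (i), the coefficients of \eqref{Pr2} and $\pa_t\overline{b^e}$ are $\cO(1)$.

The solution operator of $\pa_t-\beta\pa_z^2$ with zero initial and boundary data is
\[
\mathsf SF=\int_0^t\!\!\int_0^\infty\frac{e^{-(z-z')^2/4\tau}-e^{-(z+z')^2/4\tau}}{\sqrt{4\pi\tau}}F(s,x,z')\,dz'ds,\qquad\tau=\int_s^t\beta .
\]
Consider small complex dilations of $(t,s)$ and of $(z,z')$, and small complex translations of $x$. Apart from a factor close to $1$ in the measure, their effect is to multiply $\tau$ by a number close to $1$. By Cauchy's inequalities,
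\[
\cZ^I\mathsf SF=\sum_{J\le I}\binom IJ\mathsf S_J\cZ^{I-J}F,
\]
where the kernel of $\mathsf S_J$ is bounded by $C^{|J|+1}J!\,(t-s)^{-1/2}e^{-c(z-z')^2/(t-s)}$. The Gaussian factor maps $e^{-z'/\sqrt s}$ to at most $Ce^{-z/\sqrt t}$. The integration in $s$ gains the factor $C/(\gamma(1+|I|))$. By Lemma \ref{rules},
\begin{equation}\label{S}
|\mathsf SF|_E+|\cZ\mathsf SF|_E\le C\gamma^{-1}|F|_E,\qquad\mathsf SF=\cO(te^{-\zeta})\,|F|_E .
\end{equation}

Write $b^p=b^0+\mathsf SF$, with $b^0$ as in \eqref{erf}. The functions $b^0$, $\cZ b^0$ and $(\pa_t-\beta\pa_z^2)b^0$ have finite norm $|\cdot|_E$, uniformly in $\gamma$. Problem \eqref{Pr2} becomes
\[
F=-(\pa_t-\beta\pa_z^2)b^0-(\mathsf v/z)\,z\pa_zb^p-[G]_b .
\]
The last two terms are polynomials of degree two in $b^p$, $\cZ b^p$ and their averages $\cH$. Each monomial has a factor that is not averaged, and therefore decays like $e^{-\zeta}$. By \eqref{S}, the right side is a contraction on a fixed ball if $\gamma$ is large.

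This gives \eqref{erf} and the case $l=0$ of Lemma \ref{profiles}(ii). The equation gives the case $l=2$, and integration from $z=\infty$ gives $l=1$.

\subsection{The linearized Euler equations}
We decrease $r$ and then $\delta_1$, so that $t^{-1/2}\overline{m^p}\in\cA_0$ in the rescaled variables. We linearize \eqref{Riem} at the Euler solution, with $\phi$ fixed. This is equivalent to $D\cE(U^e)U^1=0$ through a pointwise linear change of unknowns with coefficients in $\cA_2$. The result is
\[
(\pa_t+j\pa_y)R^1_j=F_j,\qquad F_j=-\alpha_j\pa_yR^1_j+\mathsf C_j\,(R^1,\na_xR^1),\qquad\|\alpha_j\|_{\cB_3}+\|\mathsf C_j\|_{\cA_2}\le C\delta_1 .
\]
The boundary condition is $R^1_+-R^1_-=g_k$, where, in the original time,
\[
g_k=-\frac{2t^2}{(t+k)^2}\,\frac{\overline{m^p}}{\overline{\rho^e}} .
\]
We have $g_k=\pa_tg_k=0$ at $t=0$. Since $\overline{m^p}=\cO(\sqrt t)$,
\[
\|g_k\|_{\cA_0(t<\tau)}\le C\sqrt\tau,\quad\|g_k\|_{\cA_l}\le C|k|^{\frac12-l}\ \ (l=1,2),\quad\|k\pa_kg_k\|_{\cA_l}\le C|k|^{\frac12-l}\ \ (l=0,1,2).
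\]

We solve for $F$ by a Neumann series. Consider the closed subspace of $\cB_2$ in which $F$ vanishes for $y>t$, and $F=\pa_yF_+=0$ on the front. For such $F$, integration along characteristics shows that $R^1$ vanishes for $y\ge t$ and is $O((t-y)^2)$. Since $\alpha_+=O(t-y)$, the iteration preserves this subspace.

By Lemma \ref{transport}, for small $\delta_1$ the series converges in $\cB_l$ for each $l=0,1,2$. It gives $\|R^1\|_{\cA_l}\le C\|g_k\|_{\cA_l}$, also on $t<\tau$. The solution is $C^1$ across the front. It is linear in $g_k$, hence holomorphic in $k$, and the same estimate applies to $k\pa_kR^1$. This proves (iii) and completes the proof of Lemma \ref{profiles}.

\end{document}
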